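\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[3]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\W{{\mathcal W}}
\newcommand\A{{\mathcal A}}
\newcommand\ord{\operatorname{ord}}
\newcommand\bord{\overline{\operatorname{ord}}\,}

\title{Exceptional Hahn and Jacobi polynomials with continuous parameters: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dur\'an constructed exceptional Hahn and Jacobi polynomials which depend on arbitrarily many continuous parameters. We give a short, self-contained proof of their second order equations, orthogonality, norms and completeness. Krall dual Hahn polynomials are not needed: the discrete orthogonality follows from Lagrange's interpolation formula, once each Casoratian has been expanded from the two ends of the lattice. The argument also proves Dur\'an's conjecture that, for admissible parameters, the Wronskian in the denominator of the Jacobi weight has no zeros in $[-1,1]$.
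\end{abstract}

\section{Introduction and results}

An exceptional family is a complete orthogonal system of polynomials which are eigenfunctions of a second order differential or difference operator, and in which finitely many degrees are missing. Families with any number of continuous parameters were first found by Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{xle} in the Legendre case. Dur\'an \cite{Du} then built Hahn and Jacobi families of this kind, as Casoratians and Wronskians whose classical parameters are negative integers.

The proof in \cite{Du} matches the Casoratians, entry by entry, with determinants representing the Krall dual Hahn polynomials of \cite{Du2}. The orthogonality, norms and recurrence relation of the latter are imported from that paper. For differential operators there are also constructions by confluent Darboux transformations \cite{xge} and by para-Jacobi seed functions \cite{GQ}, and a general classification \cite{clas}. These works do not treat the Hahn families. In \cite{clas}, the identification with Dur\'an's polynomials and the proof of a regularity criterion (positivity of all the norms) are left for a later publication.

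Our aim is to prove the theorems of \cite{Du} using only the explicit formula for the classical polynomials, linear algebra and basic integration theory. To state them, fix integers $a\ge b\ge1$ and real numbers $M_0,\dots,M_{b-1}\notin\{0,1\}$. The classical parameters will be $(\alpha,\beta)=(-a,-b)$. Write
$$
n^*=a+b-1-n,\qquad \lambda_n=n(n+1-a-b)=\lambda_{n^*},
$$
$$
G=\{b,\dots,a+b-1\},\qquad \bar G=\{a,\dots,a+b-1\}.
$$
Throughout, $F$ is a finite set of positive integers containing $G$, and $k$ is its number of elements. Thus $k\ge a\ge b$.

The two families are defined together. With $N$ a real number, we use the following notation (see (\ref{exp}) for the normalization).
$$
\begin{array}{l|cccc}
 & p_n^{\alpha,\beta} & e_j & \bar e_j & \nu_j\\ \hline
\mbox{Hahn case} & h_n^{\alpha,\beta,N} & (-x)_j & (x-N)_j & j-N\\[2pt]
\mbox{Jacobi case} & n!\,P_n^{\alpha,\beta} & \left(\frac{1-x}2\right)^j & \left(\frac{1+x}2\right)^j & 1
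\end{array}
$$
We denote by $p_n$, $u_n$ and $v_n$ the values at $(\alpha,\beta)=(-a,-b)$ of $p_n^{\alpha,\beta}$, $\partial_\beta p_n^{\alpha,\beta}$ and $\partial_\alpha p_n^{\alpha,\beta}$, respectively.

\begin{definition}\label{def}
For $n\ge0$ let
$$
s_n=\begin{cases}\bar e_n,& b\le n\le a-1,\\ v_n-M_{n-a}u_n,& a\le n\le a+b-1,\\ p_n,&\mbox{otherwise.}\end{cases}
$$
For a polynomial $y$, let $\W y$ be the Casoratian (columns $x,x+1,\dots,x+k$) or the Wronskian of $y$ and $s_f$, $f\in F$, with $y$ in the first row. Let $\Omega$ be the Casoratian or Wronskian of the $s_f$, $f\in F$, alone. For $n\ge0$, $n\notin F$, the exceptional polynomials are
$$
h_n^F=\W p_n\quad\mbox{(Hahn case)},\qquad P_n^F=\W p_n/n!\quad\mbox{(Jacobi case)}.
$$
\end{definition}

The rows used in \cite{Du} look more complicated, but they are just another basis of the space spanned by the $s_f$, $f\in F$ (Remark \ref{same}). Hence $\Omega$ and the exceptional polynomials are those of \cite{Du} up to one common nonzero factor, which cancels in all our formulas. The polynomials $h_n^F$ and $P_n^F$ have degree $n+\sum_{f\in F}f-\binom{k+1}2$, and in \cite{Du} they are indexed by this degree.

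Put $Q(t)=\prod_{f\in F\setminus G}(t-\lambda_f)$ and, for $n\notin F$,
\begin{equation}\label{kappa}
\kappa_n=\theta_n\,Q(\lambda_n)\,\frac{(-n^*)_a^2}{|n-n^*|},\qquad
\theta_n=\begin{cases}(M_{b-1-n}-1)^2/M_{b-1-n},& n<b,\\ 1,& n\ge a+b.\end{cases}
\end{equation}
We have
\begin{equation}\label{dif}
\lambda_n-\lambda_j=(n-j)(j-n^*),
\end{equation}
and for $n\notin F$ the number $n^*$ is negative or belongs to $G$. So the $\lambda_n$, $n\notin F$, are distinct, $\kappa_n\ne0$, and $\kappa_n>0$ when $n>\max F$.

\begin{definition}\label{adm}
The parameters are \emph{admissible} if $\kappa_n>0$ for all $n\ge 0$, $n\notin F$.
\end{definition}

By (\ref{dif}), the cases $n<b$ and $n\ge a+b$ are exactly the two conditions in \cite[Definition 1.2]{Du}.

Sections \ref{pre} and \ref{seeds} collect the facts we need about the polynomials $s_n$. In Section \ref{hahn} we obtain the difference operator for the $h_n^F$ (Theorem \ref{opH}). We then show that admissibility is equivalent to $\Omega(x)\Omega(x+1)>0$ on the lattice, and that it makes the $h_n^F$ an orthogonal basis with explicit norms (Theorem \ref{orH}). In Section \ref{jac} we obtain the differential operator for the $P_n^F$ (Theorem \ref{opJ}). We then show that admissibility is equivalent to $\Omega\ne0$ on $[-1,1]$, and that it makes the $P_n^F$ a complete orthogonal system with explicit norms (Theorem \ref{orJ}). This covers Theorems 4.4, 4.6, 5.4 and 5.6 of \cite{Du} and the criteria on $\Omega$ in its Lemmas 4.5 and 5.5. That admissibility implies $\Omega\ne0$ on $[-1,1]$ is the conjecture in the Introduction of \cite{Du}; we know of no earlier proof. Section \ref{last} comments on the size of $N$.

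Several of the ideas are borrowed. Polynomial eigenspaces of dimension two were studied by Calogero and Yi \cite{CY}, and $s_n$, $n\in\bar G$, arises as a limit in the parameters in \cite[Section 3]{Du}. The intertwining argument is in the spirit of Crum \cite{Cr}. Reading a finite three term recurrence from both ends, together with Lagrange's formula, underlies the duality of de Boor and Saff \cite{BS} and Borodin \cite{Bo}. Passing to the limit in discrete norms, also as a way of excluding zeros of a Wronskian, is Dur\'an's method \cite{Du3,Du4}, and completeness is reached through the multiples of $\Omega^2$ as in \cite{Du}. What we add is the direct use of the two-ended expansion on the degenerate Hahn operator (Lemmas \ref{ends} and \ref{two}).

\section{Preliminaries}\label{pre}

In both cases the classical polynomials are given by
\begin{equation}\label{exp}
p_n^{\alpha,\beta}=\sum_{j=0}^n\frac{(-n)_j(n+\alpha+\beta+1)_j(\alpha+j+1)_{n-j}}{j!}\,\nu_j\cdots\nu_{n-1}\,e_j .
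\end{equation}
They satisfy $Lp_n^{\alpha,\beta}=n(n+\alpha+\beta+1)p_n^{\alpha,\beta}$ (see \cite[Sections 9.5 and 9.8]{KLS}). In the Hahn case
$$
Ly(x)=A(x)\bigl(y(x+1)-y(x)\bigr)+C(x)\bigl(y(x-1)-y(x)\bigr),
$$
$$
A(x)=(x+\alpha+1)(x-N),\qquad C(x)=x(x-\beta-N-1),
$$
and in the Jacobi case $Ly=(x^2-1)y''+\bigl((\alpha+\beta+2)x+\alpha-\beta\bigr)y'$.

The reflection $x\mapsto N-x$, or $x\mapsto-x$, exchanges $e_j$ with $\bar e_j$, and exchanges $\alpha$ with $\beta$ in $L$. It gives the usual symmetry: $(-1)^np_n^{\alpha,\beta}$ is the sum (\ref{exp}) with $\alpha,\beta$ interchanged and $\bar e_j$ in place of $e_j$. We call this the \emph{reflected form} of (\ref{exp}). All these identities are polynomial in the parameters, so they hold for all their values.

From now on $L$, $A$ and $C$ are taken at $(\alpha,\beta)=(-a,-b)$. Direct substitution gives
\begin{equation}\label{bid}
Le_j=\lambda_je_j-j(j-a)\nu_{j-1}e_{j-1},\qquad L\bar e_j=\lambda_j\bar e_j-j(j-b)\nu_{j-1}\bar e_{j-1}.
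\end{equation}
In particular, a polynomial eigenfunction of degree $j$ has eigenvalue $\lambda_j$.

For a polynomial $y$, let $\ord y$ be the least $j$ such that $e_j$ occurs in the expansion of $y$ in the basis $(e_j)_j$, with $\ord0=\infty$. Define $\bord y$ in the same way using $(\bar e_j)_j$. In the Hahn case, $\ord y\ge j$ means that $y$ vanishes at $0,\dots,j-1$, and $\bord y\ge j$ that it vanishes at $N,\dots,N-j+1$. In the Jacobi case these are the orders of vanishing at $1$ and $-1$. The factor $(\alpha+j+1)_{n-j}$ in (\ref{exp}) shows that, for all $\alpha$ and $\beta$,
\begin{equation}\label{van}
\ord p_n^{-a,\beta}\ge a\quad (n\ge a),\qquad \bord p_n^{\alpha,-b}\ge b\quad(n\ge b).
\end{equation}

Finally, the Wronskian or Casoratian of $r$ polynomials of distinct degrees $d_i$ has degree $\sum d_i-\binom r2$. Indeed, once the columns of a Casoratian are replaced by forward differences, the coefficient of that power is in both cases the product of the leading coefficients and the Vandermonde determinant of the $d_i$.

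\section{The space spanned by the polynomials $s_f$}\label{seeds}

Let $V\supset W\supset\bar W$ be the spans of the $s_f$ with $f$ in $F$, $G$ and $\bar G$, respectively, and put $\bar Q(t)=\prod_{f\in F\setminus\bar G}(t-\lambda_f)$. The polynomials $Q$ and $\bar Q$ have degrees $k-a$ and $k-b$.

\begin{lemma}\label{inv}
\begin{enumerate}
\item Each $s_n$ has degree $n$. The spaces $V$, $W$ and $\bar W$ are invariant under $L$, and $Q(L)V\subset W$, $\bar Q(L)V\subset\bar W$.
\item Let $f\in\bar G$, $n=f^*$ and $M=M_{f-a}$. Then $\ord u_f\ge a$, $\bord v_f\ge b$ and
\begin{equation}\label{key}
s_f=c_fp_n+(1-M)u_f=Mc_fp_n+(1-M)v_f,
\end{equation}
where $c_f=(-1)^{f-b}(f-a)!\,(f-b)!\,\nu_n\cdots\nu_{f-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $e_n$ in $p_n^{\alpha,\beta}$ is $(-1)^n(n+\alpha+\beta+1)_n$. It depends only on $\alpha+\beta$. At $\alpha+\beta=-a-b$ it has a simple zero if $0\le n^*<n$, and it is nonzero otherwise. So $\deg p_n=n$ for $n\notin G$. For $f\in\bar G$, the polynomials $u_f$ and $v_f$ have degree $f$ and the same leading coefficient, whence $\deg s_f=f$.

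Let $f\in\bar G$ and $n=f^*$, so that $0\le n<b$. Then $p_f=0$, because $(-n)_j=0$ for $j>n$ and $(j+1-a)_{f-j}=0$ for $j<a$. Differentiating the eigenvalue equation with respect to $\alpha$ or $\beta$ therefore shows that $u_f$ and $v_f$, and so $s_f$, are eigenfunctions of $L$ with eigenvalue $\lambda_f=\lambda_n$. Thus every $s_j$ is an eigenfunction with eigenvalue $\lambda_j$, except for $\bar e_b,\dots,\bar e_{a-1}$. By (\ref{bid}), the span of these is invariant and is annihilated by $\prod_{j=b}^{a-1}(L-\lambda_j)$. Part 1 follows.

The bounds on the orders come from (\ref{van}). A nonzero eigenfunction with eigenvalue $\lambda_n$ has degree $n$ or $f$, and $\deg(v_f-u_f)<f$. Hence $v_f-u_f=c_fp_n$ for some constant $c_f$, which gives (\ref{key}). Comparing the coefficients of $e_0$,
$$
(-1)^{a-1}(a-1)!\,(f-a)!\,\nu_0\cdots\nu_{f-1}=c_f\,(1-a)_n\,\nu_0\cdots\nu_{n-1}.
$$
As $a-1-n=f-b$, this yields the stated $c_f$ (by continuity in $N$ if some $\nu_j$ vanishes).
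\end{proof}

In particular $\Omega\not\equiv0$, and the exceptional polynomials have the degrees stated in the Introduction.

\begin{lemma}\label{ends}
In the Hahn case assume that $N\ge\max F$ is an integer.
\begin{enumerate}
\item Nonzero elements of $W$ have $\ord<a$, and nonzero elements of $\bar W$ have $\bord<b$.
\item $\Omega(0)\Omega(N-k+1)\ne0$ in the Hahn case, and $\Omega(1)\Omega(-1)\ne0$ in the Jacobi case.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\nu_j\neq0$ for $j<\max F$, so $c_f\ne0$. By (\ref{key}), modulo $\operatorname{span}\{e_j:j\ge a\}$ the basis $(s_f)_{f\in G}$ of $W$ is congruent to polynomials of degrees $0,\dots,a-1$. These are linearly independent modulo that span. In the same way, modulo $\operatorname{span}\{\bar e_j:j\ge b\}$ the basis of $\bar W$ is congruent to polynomials of degrees $0,\dots,b-1$. This proves part 1.

If $\Omega$ vanishes at $0$ (Hahn) or at $1$ (Jacobi), some nonzero $y\in V$ has $k\le\ord y\le\max F$. By (\ref{bid}), an operator $L-\lambda$ lowers by exactly one any order $j$ with $a<j\le\max F$. So $Q(L)y$ is a nonzero element of $W$ of order $\ord y-(k-a)\ge a$, contradicting part 1. At the other end use $b$, $\bar Q$ and $\bar W$.
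\end{proof}

\begin{remark}\label{same}
We check that the polynomials in \cite[Definitions 1.1 and 1.3]{Du} indexed by $f\in F$ form a basis of $V$. For indices outside $G$ they are the classical polynomials.

For $f\in\bar G$, a comparison of coefficients in (\ref{exp}) gives
$$
p_f^{-a,\beta}=(-1)^a(f+1-a+\beta)_a\,e_a\,\hat p^{\,\beta},
$$
where $\hat p^{\,\beta}$ is $h_{f-a}^{a,\beta,N-a}(x-a)$ or $(f-a)!P_{f-a}^{a,\beta}(x)$. Hence $-u_f=(-1)^{f-b}f^*!\,(f-b)!\,e_a\hat p^{\,-b}$. Dur\'an's polynomial is the sum of this expression and $c_fp_{f^*}/(M_{f-a}-1)$, divided by $f!$ in the Jacobi case. By (\ref{key}) that sum is $s_f/(M_{f-a}-1)$.

For $b\le f\le a-1$, his polynomial is the classical one if $f\le f^*$. If $f>f^*$, it is the derivative at $\alpha=-a$ of a combination $r(\alpha)p_f^{\alpha,-b}-\tilde r(\alpha)p_{f^*}^{\alpha,-b}$, with $r,\tilde r$ regular and $r(-a)\ne0$. Either way it has degree $f$, by the first paragraph of the proof of Lemma \ref{inv}, and $\bord\ge b$, by (\ref{van}). So these $a-b$ polynomials have the same span as $\bar e_b,\dots,\bar e_{a-1}$.
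\end{remark}

\section{The exceptional Hahn families}\label{hahn}

We say that a linear functional on polynomials is \emph{supported} on a finite set if it is a linear combination of evaluations at points of that set. We shall use the following immediate fact.
\begin{equation}\label{zero}
\parbox{0.84\textwidth}{If $\Omega(x)\ne0$, a functional which is supported on $\{x,\dots,x+k-1\}$ and vanishes on $V$ is zero.}
\end{equation}
The functional $y\mapsto\W y(x)$ vanishes on $V$. Expansion along the first row gives
\begin{equation}\label{row}
\W y(x)=\Omega(x+1)y(x)+\dots+(-1)^{k-1}\Lambda(x)y(x+k-1)+(-1)^k\Omega(x)y(x+k),
\end{equation}
where $\Lambda(x)$ is the determinant of the $s_f$, $f\in F$, at the points $x,\dots,x+k-2,x+k$.

\subsection{The difference operator}

\begin{theorem}\label{opH}
For every real $N$ and $n\notin F$ we have $Dh_n^F=\lambda_nh_n^F$, where
\begin{align*}
Dy(x)&=\frac{C(x)\Omega(x+1)}{\Omega(x)}\,y(x-1)+B(x)y(x)+\frac{A(x+k)\Omega(x)}{\Omega(x+1)}\,y(x+1),\\
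B(x)&=-A(x+k)-C(x+k)+\frac{A(x+k)\Lambda(x+1)}{\Omega(x+1)}-\frac{A(x+k-1)\Lambda(x)}{\Omega(x)}.
\end{align*}
\end{theorem}

\begin{proof}
Fix $x$ with $\Omega(x)\Omega(x+1)\ne0$. The functionals $y\mapsto\W Ly(x)$ and $y\mapsto D\W y(x)$ vanish on $V$ and are supported on $\{x-1,\dots,x+k+1\}$. By (\ref{row}), their coefficients at $x-1$, $x+k$ and $x+k+1$ are the same, namely
\begin{gather*}
C(x)\Omega(x+1),\qquad(-1)^{k-1}\bigl[(A+C)(x+k)\,\Omega(x)+A(x+k-1)\Lambda(x)\bigr],\\
(-1)^kA(x+k)\Omega(x).
\end{gather*}
By (\ref{zero}) the two functionals are equal. Take $y=p_n$.
\end{proof}

\subsection{Orthogonality}

Let now $N\ge\max F$ be an integer. Put $m=N-k$ and $I=\{0,\dots,N\}\setminus F$, a set with $m+1$ elements. For $0\le x\le m$ and $n\in I$ define
$$
\rho(x)=\binom{x+k-a}{x}\binom{N-b-x}{m-x}>0,\qquad
\eta_n=\frac{n!^2\,(N-n^*)!}{(k-a)!\,(k-b)!\,(N-n)!}\,\kappa_n .
$$

For $n\in I$ let $g=\max(n,n^*)$, so that $a\le g\le N$. If $n\ge a+b$, put $r_n=\bar r_n=p_n$. If $n<b$, put
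$$
r_n=\frac{M-1}{c_g}\,u_g,\qquad \bar r_n=\frac{M-1}{Mc_g}\,v_g,\qquad M=M_{g-a}.
$$
By (\ref{van}) and Lemma \ref{inv}, in both cases $r_n$ and $\bar r_n$ are congruent to $p_n$ modulo $\bar W$, with $\ord r_n\ge a$ and $\bord\bar r_n\ge b$. Set
$$
\gamma_n=Q(\lambda_n)\,r_n(a),\qquad\bar\gamma_n=\bar Q(\lambda_n)\,\bar r_n(N-b).
$$
The next lemma is the heart of the proof. It needs no assumption on the zeros of $\Omega$.

\begin{lemma}\label{two}
For $0\le x\le m$ there are polynomials $R_x$ and $\bar R_x$, of degrees at most $x$ and $m-x$, such that
$$
h_n^F(x)=\gamma_nR_x(\lambda_n)=\bar\gamma_n\bar R_x(\lambda_n),\qquad n\in I.
$$
The coefficients of $t^x$ in $R_x(t)$ and of $t^{m-x}$ in $\bar R_x(t)$ are
\begin{equation}\label{top}
\frac{(-1)^k\Omega(x)}{\prod_{j=a}^{x+k-1}A(j)}\qquad\mbox{and}\qquad\frac{\Omega(x+1)}{\prod_{j=x+1}^{N-b}C(j)}.
\end{equation}
\end{lemma}

\begin{proof}
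By Lemma \ref{ends}, restriction to $\{0,\dots,a-1\}$ maps $W$ bijectively onto $\mathbb R^a$. So there is a functional $\varphi$ which vanishes on $W$, is supported on $\{0,\dots,a\}$ and has coefficient $1$ at $a$. Note that $\varphi(p_n)=\varphi(r_n)=r_n(a)$.

For $0\le j\le m$, the functional $\varphi_j=\varphi\circ Q(L)L^j$ vanishes on $V$ by Lemma \ref{inv}. Composing with $L$ moves the last point $i$ of a support to $i+1$ and multiplies its coefficient by $A(i)$. No negative point appears, since $C(0)=0$. Thus $\varphi_j$ is supported on $\{0,\dots,k+j\}$, and its coefficient at $k+j$ is $A(a)\cdots A(k+j-1)\ne0$.

Subtract from $y\mapsto\W y(x)$ multiples of $\varphi_x,\dots,\varphi_0$, in this order, so as to remove the points $k+x,\dots,k$. What remains is supported on $\{0,\dots,k-1\}$ and vanishes on $V$. It is zero by (\ref{zero}), because $\Omega(0)\ne0$. Hence
$$
\W y(x)=\varphi\bigl(Q(L)R_x(L)y\bigr),
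$$
with $\deg R_x\le x$, and (\ref{row}) gives the coefficient of $t^x$. Now take $y=p_n$.

At the other end, let $\bar\varphi$ vanish on $\bar W$, be supported on $\{N-b,\dots,N\}$ and have coefficient $1$ at $N-b$. Then $\bar\varphi(p_n)=\bar r_n(N-b)$. Since $A(N)=0$, the functional $\bar\varphi\circ\bar Q(L)L^j$ is supported on $\{m-j,\dots,N\}$. It vanishes on $V$, and its coefficient at $m-j$ is $C(N-b)\cdots C(m-j+1)\neq0$. The same elimination applies, now using $\Omega(m+1)\ne0$.
\end{proof}

It remains to evaluate two constants. Write
$$
\Pi_n=\prod_{j\in I,\,j\ne n}(\lambda_n-\lambda_j),\qquad K=(-1)^{N+a+b}(N-a)!\,(N-b)!\,(k-a)!\,(k-b)!.
$$

\begin{lemma}\label{const}
The product of the two numbers in (\ref{top}) is $\Omega(x)\Omega(x+1)/(K\rho(x))$. Moreover, $\gamma_n\bar\gamma_n\Pi_n=K\eta_n$ for $n\in I$.
\end{lemma}

\begin{proof}
The first assertion follows from
$$
\prod_{j=a}^{x+k-1}A(j)=\frac{(x+k-a)!\,(N-a)!}{(-1)^{x+k-a}(m-x)!},\qquad
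\prod_{j=x+1}^{N-b}C(j)=\frac{(N-b)!\,(N-b-x)!}{(-1)^{N-b-x}\,x!}.
$$

For the second, $\bar Q(\lambda_n)\Pi_n$ is the product of the $\lambda_n-\lambda_j$ over $j\in\{0,\dots,N\}\setminus\bar G$, $j\ne n$. Replacing each $j<a$ by $j^*$ and using (\ref{dif}), we get
\begin{equation}\label{c1}
\bar Q(\lambda_n)\Pi_n=\prod_{\substack{b\le j\le N\\ j\ne g}}(g-j)(j-g^*)
=(-1)^{N-g}\,\frac{(g-b)!}{(g-a)!}\,\frac{(N-n)!\,(N-n^*)!}{|n-n^*|}.
\end{equation}
Next, only one term of (\ref{exp}), or of its reflected form, contributes to each of the values
\begin{align*}
p_g^{-a,\beta}(a)&=(-1)^{g-a}g!\,(g+1-a+\beta)_a\frac{(N-a)!}{(N-g)!},\\
p_g^{\alpha,-b}(N-b)&=(-1)^{b}g!\,(g+1-b+\alpha)_b\frac{(N-b)!}{(N-g)!}.
\end{align*}
We claim that
\begin{equation}\label{c2}
r_n(a)\bar r_n(N-b)=(-1)^{g+a+b}\theta_n(N-a)!\,(N-b)!\,\frac{(g-a)!}{(g-b)!}\left(\frac{n!\,(-n^*)_a}{(N-n)!}\right)^2.
\end{equation}
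If $n\ge a+b$, then $g=n$. Set $(\alpha,\beta)=(-a,-b)$ in the two values and use $(-n^*)_b=(-n^*)_a(n-a)!/(n-b)!$.

If $n<b$, then $g=n^*$. We obtain $u_g(a)$ and $v_g(N-b)$ by differentiating the two values. This replaces the Pochhammer symbols by $(-1)^nn!\,(g-b)!$ and $(-1)^nn!\,(g-a)!$, respectively. Now (\ref{c2}) follows from
$$
|c_g|=\frac{(g-a)!\,(g-b)!\,(N-n)!}{(N-g)!},\qquad \frac{g!}{(g-a)!}=|(-n^*)_a|.
$$
The product of (\ref{c1}), (\ref{c2}) and $Q(\lambda_n)$ is $K\eta_n$.
\end{proof}

\begin{theorem}\label{orH}
Let $N\ge\max F$ be an integer. The parameters are admissible if and only if $\Omega(x)\Omega(x+1)>0$ for $x=0,\dots,N-k$. In that case the polynomials $h_n^F$, $n\in I$, are an orthogonal basis of $L^2(\omega)$ for the positive measure
$$
\omega=\sum_{x=0}^{N-k}\omega(x)\delta_x,\qquad\omega(x)=\frac{\rho(x)}{\Omega(x)\Omega(x+1)},
$$
and $\|h_n^F\|^2=\eta_n$.
\end{theorem}

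\begin{proof}
The $m+1$ numbers $\lambda_n$, $n\in I$, are distinct. By Lagrange's interpolation formula, if $\deg T\le m$ then $\sum_{n\in I}T(\lambda_n)/\Pi_n$ is the coefficient of $t^m$ in $T$. For $0\le x\le x'\le m$ take $T=R_x\bar R_{x'}$, which has degree at most $m+x-x'$. Lemmas \ref{two} and \ref{const} give
\begin{equation}\label{dual}
\sum_{n\in I}\frac{h_n^F(x)h_n^F(x')}{\eta_n}=\frac{\Omega(x)\Omega(x+1)}{\rho(x)}\,\delta_{x,x'}.
\end{equation}
By symmetry this holds for all $x,x'\in\{0,\dots,m\}$.

Suppose that the parameters are admissible, so that all $\eta_n>0$. If $0\le x\le m$ and $\Omega(x)\ne0$, then $R_x\ne0$, and $R_x$ cannot vanish at all the $m+1$ nodes. Also $\gamma_n\ne0$ by Lemma \ref{const}. So some $h_n^F(x)\ne0$, and (\ref{dual}) gives $\Omega(x)\Omega(x+1)>0$. Since $\Omega(0)\ne0$, induction gives this inequality for $x=0,\dots,m$.

Suppose now that these inequalities hold. For the square matrix $Y=(h_n^F(x))_{n,x}$, identity (\ref{dual}) reads $Y^T\operatorname{diag}(\eta_n)^{-1}Y=\operatorname{diag}(\omega(x))^{-1}$. So $Y$ is invertible and $Y\operatorname{diag}(\omega(x))Y^T=\operatorname{diag}(\eta_n)$. This gives completeness, orthogonality and the norms. It also gives $\kappa_n>0$ for $n\in I$, which is admissibility, since $\kappa_n>0$ for $n>N$ in any case.
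\end{proof}

\begin{remark}
In \cite[Theorem 4.6]{Du} the squared norm is written in terms of a mass of a Krall dual Hahn measure. That mass is $(N-a)!^2|n-n^*|/((N-n)!\,(N-n^*)!)$, multiplied by $M_{b-1-n}$ if $n<b$. Substituting it gives $\eta_n$.
\end{remark}

\section{The exceptional Jacobi families}\label{jac}

In this section $s_n$, $V$, $L$, $\W$ and $\Omega$ refer to the Jacobi case, and their Hahn counterparts carry a superscript $N$. Write $\partial=d/dx$. The differential operator
$$
\A=\frac{(-1)^k}{\Omega}\,\W=\partial^k-\frac{\Omega'}{\Omega}\,\partial^{k-1}+\cdots
$$
has rational coefficients and annihilates $V$.

\subsection{The differential operator}

\begin{theorem}\label{opJ}
For $n\notin F$ we have $DP_n^F=-\lambda_nP_n^F$, where $D=(1-x^2)\partial^2+B_1\partial+B_0$ and
\begin{align*}
B_1&=a-b-(2k+2-a-b)x-2(1-x^2)\frac{\Omega'}{\Omega},\\
B_0&=-\lambda_k+\bigl[b-a+(2k-a-b)x\bigr]\frac{\Omega'}{\Omega}+(1-x^2)\frac{\Omega''}{\Omega}.
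\end{align*}
\end{theorem}

\begin{proof}
Write $-L=\sigma\partial^2+\tau\partial$, with $\sigma=1-x^2$ and $\tau=a-b+(a+b-2)x$, and put $\psi=\Omega'/\Omega$. Then
$$
T:=\Omega^{-1}D\,\Omega=\sigma\partial^2+(\tau+k\sigma')\partial-\lambda_k+\sigma'\psi+2\sigma\psi'.
$$
Let $\chi$ be the coefficient of $\partial^{k-2}$ in $\A$ (zero if $k=1$). By Leibniz's rule and $\binom k2\sigma''+k\tau'=-\lambda_k$, both $T\A$ and $-\A L$ begin with
$$
\sigma\partial^{k+2}+(\tau+k\sigma'-\sigma\psi)\partial^{k+1}+\bigl(\sigma\chi-(\tau+(k-1)\sigma')\psi-\lambda_k\bigr)\partial^k.
$$
Their difference has order less than $k$ and annihilates the $k$-dimensional space $V$, so it is zero. Thus $D\W=-\W L$, and we apply this to $p_n$.
\end{proof}

\subsection{Orthogonality}

\begin{theorem}\label{orJ}
The parameters are admissible if and only if $\Omega$ has no zeros in $[-1,1]$. In that case the polynomials $P_n^F$, $n\notin F$, are orthogonal and complete with respect to the weight
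$$
w(t)=\frac{(1-t)^{k-a}(1+t)^{k-b}}{\Omega(t)^2},\qquad-1\le t\le1,
$$
and $\|P_n^F\|^2=2^{1-a-b}\kappa_n$.
\end{theorem}

\begin{proof}
Let $N\to\infty$ through the integers. In (\ref{exp}), $N$ enters only through $\nu_j\cdots\nu_{n-1}e_j$, and $(-N)^{-n}$ times this factor, evaluated at $Nz$, tends to $z^j$. The polynomials $\bar e_n$ behave in the same way. Therefore
$$
(-N)^{-n}s_n^N\bigl(N(1-t)/2\bigr)\longrightarrow s_n(t)
$$
coefficientwise in $t$. Replace the columns of the Casoratians by forward differences. A unit step in $x=N(1-t)/2$ is a step $-2/N$ in $t$. So, uniformly for $t$ in compact sets,
\begin{equation}\label{lim}
\frac{\Omega^N(x)}{\epsilon_N}\to\Omega(t),\qquad
\frac{h_n^F(x)}{\epsilon_N(-N)^n(-2/N)^k}\to n!\,P_n^F(t),
\end{equation}
where $\epsilon_N=(-2/N)^{\binom k2}\prod_{f\in F}(-N)^f$.

\medskip\noindent\textit{Step 1: no zeros implies admissibility.} If $\Omega\ne0$ on $[-1,1]$, then by (\ref{lim}) the polynomial $\Omega^N$ has constant sign on $[0,N]$ for large $N$. Theorem \ref{orH} gives admissibility.

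\medskip\noindent\textit{Step 2: the discrete sums as integrals.} Assume from now on that the parameters are admissible, and fix $n,l\notin F$. For $-1<t<1$ let $x=\lfloor N(1-t)/2\rfloor$, and define the step function
$$
\Phi_N(t)=\frac{(-1)^{n+l}(k-a)!\,(k-b)!}{n!\,l!\,N^{n+l-a-b}}\;\omega(x)\,h_n^F(x)h_l^F(x)
$$
if $x\le N-k$, and $\Phi_N(t)=0$ otherwise. The steps have length $2/N$, so Theorem \ref{orH} gives
\begin{equation}\label{int}
\int_{-1}^1\Phi_N\,dt=2\kappa_n\delta_{n,l}\,\frac{(N-n^*)!}{N^{n-n^*}(N-n)!}\longrightarrow2\kappa_n\delta_{n,l}.
\end{equation}
We have $(k-a)!\,(k-b)!\,\rho(x)=(x+1)_{k-a}(N-k-x+1)_{k-b}$. Together with (\ref{lim}), this shows that
\begin{equation}\label{pt}
\Phi_N(t)\longrightarrow2^{a+b}P_n^F(t)P_l^F(t)w(t)\qquad\mbox{whenever }\Omega(t)\ne0.
\end{equation}

\noindent\textit{Step 3: admissibility implies no zeros.} For $l=n$ we have $\Phi_N\ge0$. By Fatou's lemma, (\ref{int}) and (\ref{pt}), the function $(P_n^F)^2w$ is integrable. So the rational function $\A s_n=\pm n!P_n^F/\Omega$ has no pole in $(-1,1)$. Since $\A s_f=0$ for $f\in F$ and the $s_j$ form a basis of the polynomials, $\A y$ has no pole there for any polynomial $y$. Taking $y=1,x,\dots,x^{k-1}$ in turn, we see that no coefficient of $\A$ has a pole in $(-1,1)$. One of the coefficients is $-\Omega'/\Omega$, so $\Omega\ne0$ on $(-1,1)$. Lemma \ref{ends} covers the endpoints.

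\medskip\noindent\textit{Step 4: orthogonality and norms.} Now $|\Omega|$ is bounded below on $[-1,1]$, so by (\ref{lim}) the $\Phi_N$ are uniformly bounded for large $N$. Dominated convergence in (\ref{int}) and (\ref{pt}) gives
$$
\int_{-1}^1P_n^FP_l^Fw\,dt=2^{1-a-b}\kappa_n\delta_{n,l}.
$$

\noindent\textit{Step 5: completeness.} Given a polynomial $q$, solve $\A y=\Omega q$ by variation of constants: $y=\sum_{f\in F}y_fs_f$, where
$$
\sum_{f\in F}y_f'\,s_f^{(j)}=\delta_{j,k-1}\,\Omega q,\qquad 0\le j\le k-1.
$$
This system has determinant $\Omega$. By Cramer's rule each $y_f'$ is a polynomial, and so is $y$. Expanding $y$ in the $s_j$, we find that $\Omega^2q=(-1)^k\W y$ is a linear combination of the $P_n^F$. Polynomials are dense in $L^2(w)$, and multiplication by $\Omega^2$ is a bounded invertible operator on this space. So the polynomials $\Omega^2q$ are dense as well.
\end{proof}

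\section{The assumption $N\ge\max F$}\label{last}

Theorem 4.6 of \cite{Du} displays only the condition $N\ge a$, but $N\ge\max F$ is implicit in it. Suppose that $f\in F$ and $f>N\ge a$. Each term of (\ref{exp}) for $p_f^{\alpha,\beta}$ contains either the factor $\nu_N=0$ or some $e_j$ with $j>N$. So $s_f$ vanishes on $\{0,\dots,N\}$. Then $\Omega(x)=0$ for $0\le x\le N-k+1$, and the masses of $\omega$ are not defined. Theorem \ref{orH} therefore covers every case in which the statement has a meaning.

\bigskip

\noindent\textit{Mathematics Subject Classification: 42C05, 33C45, 39A70}

\noindent\textit{Key words and phrases}: Exceptional orthogonal polynomials. Hahn polynomials. Jacobi polynomials. Casoratians and Wronskians. Lagrange interpolation.

\end{document}
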